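\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\mdim}{mdim}
\DeclareMathOperator{\Widim}{Widim}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title[Sofic mean dimension: a short proof]{Sofic mean dimension of amenable group actions and full shifts: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jin and Qiao proved that the sofic mean dimension of an amenable group action is the same for all sofic approximation sequences, and that the sofic mean dimension of a full shift is determined by the alphabet. We give a short proof of both theorems and of the formulas behind them, for arbitrary compact metrizable spaces. Every upper bound comes from one elementary lemma on width dimension, in which no group appears, and every lower bound is an inclusion of sets. The same lemma treats finite and infinite amenable groups together, without Li's comparison theorem or Ornstein--Weiss theory.
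\end{abstract}
\maketitle

\section{Introduction}

\subsection{Main results}
Mean dimension was defined for amenable group actions by Gromov \cite{Gromov} and developed by Lindenstrauss and Weiss \cite{LW}. Li \cite{Li} extended it to actions of a sofic group $G$ on a compact metrizable space $X$. His invariant $\mdim_\Sigma(X,G)$ involves a sofic approximation sequence $\Sigma$, and this choice can matter: X.~Li and Liu \cite{LL} recently found a subshift over a free group for which it does.

For infinite amenable groups the choice is immaterial, since the invariant equals classical mean dimension \cite[Theorem 3.1]{Li}. That equality can fail for finite groups. Jin and Qiao \cite{JQ} settled the finite case and the case of full shifts, obtaining the following two theorems.

\begin{theorem}[Main theorem 1]\label{main1}
For every continuous action of a countable amenable group $G$ on a compact metrizable space $X$, all sofic approximation sequences $\Sigma$ for $G$ give the same value of $\mdim_\Sigma(X,G)$.
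\end{theorem}

\begin{theorem}[Main theorem 2]\label{main2}
For every compact metrizable space $K$, the value $\mdim_\Sigma(K^G,G)$ for the full shift is the same for all countable sofic groups $G$ and all sofic approximation sequences $\Sigma$ for $G$.
\end{theorem}

The aim of this paper is a simpler proof of these theorems and of the main proposition of \cite{JQ}, which identifies the values for finite groups and full shifts (Theorem \ref{main0}(i),(ii) below).

\subsection{Strategy}\label{strategy}
The proof in \cite{JQ} consists of four separate estimates. Each of the two upper bounds needs its own map into a product of cones, followed by an analysis of good and bad coordinates. The lower bound for finite groups passes through the action on $X^{|G|}$ and a product inequality. For infinite amenable groups, Theorem \ref{main1} is taken from Li's theorem. That theorem needs a further construction of the same kind, the Rokhlin lemma of Kerr and Li \cite[Lemma 4.6]{KL}, and the Ornstein--Weiss lemma.

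We use one observation instead. If a continuous map $T$ moves the points of a set $Z\subset X^d$ only slightly \emph{on average over the coordinates}, then the width dimension of $Z$ in the \emph{maximum} metric exceeds that of the image of $T$, at a comparable scale, by only a small multiple of $d$ (Lemma \ref{key}). To see this, subtract $Tz$ from $z$ in Euclidean coordinates and shrink the small entries of the difference to zero. In each application we then write down one map $T$, which reads some entries of an approximately equivariant map and rebuilds the others by equivariance. Its image is a product space, and this product gives both bounds.

The short Sections \ref{finite} and \ref{shift} prove the whole main proposition of \cite{JQ} in this way. A reader who accepts Li's theorem, as \cite{JQ} does, can stop there. Section \ref{amenable} removes that dependence too, by replacing the orbits of a finite group with the cells of a one-step random partition. Theorems \ref{main1} and \ref{main2} then rest only on the definitions and on textbook facts.

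Several ingredients have a history. The idea that a few bad coordinates cost little dimension is due to Li \cite[Section 3]{Li}, and it also underlies the cones of \cite{JQ}. Pull-back names and equivariant extension from tile centres are standard, and appear in \cite{KL,Li,JQ}. The shrinking map is soft thresholding \cite{DJ}; related maps were used to bound widths of $\ell^p$-balls by Tsukamoto \cite{Tsu08} and Gournay \cite{Gournay}. Our random partition is Broder's minimum-label rule \cite{Broder}, in the form familiar from \cite{CKR}. Tilings with prescribed frequencies are usually obtained by quasi-tiling, as in \cite{KL,ES}; see \cite{Schramm} for random partitions of locally convergent graphs. What we add is Lemma \ref{key} and the reduction of all three cases to it.

\subsection{Quantitative main results}
In finite dimensions the values are explicit. These formulas are also due to Jin and Qiao \cite{JQ21,JQ}. The second extends Tsukamoto's theorem \cite{Tsu19} for $G=\mathbb Z$.

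\begin{theorem}[Main theorems 3 and 4]\label{main3}
Let $X$ be a finite-dimensional compact metrizable space, $\Sigma$ a sofic approximation sequence for $G$, and $\kappa=\inf_{n\ge1}\dim(X^n)/n$. Then $\mdim_\Sigma(X^G,G)=\kappa$. If $G$ is finite, then $\mdim_\Sigma(X,G)=\kappa/|G|$ for every continuous action of $G$ on $X$.
\end{theorem}

As in \cite{JQ}, passing to these formulas takes one published inequality of Tsukamoto. We claim no simplification of that last step.

\subsection{Organization of the paper}
Section \ref{review} fixes notation. Section \ref{mainprop} states the main proposition, deduces the theorems above, and proves the key lemma. Sections \ref{finite}, \ref{shift} and \ref{amenable} prove the three parts of the main proposition, independently of one another.

\section{Review of sofic mean dimension}\label{review}

Groups are countable and actions are continuous. Spaces that carry an action or serve as alphabets are nonempty, compact and metrizable, and their metrics are compatible and of diameter at most $1$. The full shift over $K$ is the action $(sx)_g=x_{gs}$ on $K^G$.

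\subsection{Sofic and amenable groups}
Put $[d]=\{1,\dots,d\}$. A \emph{sofic approximation sequence} for $G$ is a sequence $\Sigma$ of maps $\sigma_i:G\to\Sym(d_i)$ with $d_i\to\infty$ and with the two properties below. We usually suppress $i$, writing $d=d_i$ and $\sigma_s=\sigma_i(s)$. Limits, the symbol $o(\cdot)$ and the word ``eventually'' refer to $i\to\infty$ unless otherwise indicated. For any fixed $s,t\in G$ we require, for all but $o(d)$ points $a\in[d]$,
\[
\sigma_s\sigma_ta=\sigma_{st}a,\qquad\text{and}\qquad \sigma_sa\ne\sigma_ta\ \text{ if }s\ne t.
\]
The group $G$ is \emph{amenable} if for all finite $F\subset G$ and $\delta>0$ there is a finite $S\subset G$ with $|S\triangle tS|<\delta|S|$ for all $t\in F$.

\subsection{Width dimension}
A continuous map $f$ on a compact metric space $(Z,\rho)$ is an \emph{$\epsilon$-embedding} if $f(z)=f(z')$ implies $\rho(z,z')<\epsilon$. The least covering dimension of a compact metrizable target of such a map is denoted by $\Widim_\epsilon(Z)$, with $\Widim_\epsilon(\emptyset)=-\infty$. It is not $+\infty$, since the distances to the points of a fine finite net give an $\epsilon$-embedding into a Euclidean space.

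Finite products always carry the maximum metric. We use the following standard facts about compact metrizable spaces: the dimension of a product is at most the sum of the dimensions, and the dimension of a finite union of closed sets is the largest of their dimensions. Composing maps and taking products of maps gives:
\begin{itemize}
\item[(W1)] If a continuous map $Z\to Z'$ multiplies all distances by at least $\lambda>0$, then $\Widim_\epsilon(Z)\le\Widim_{\lambda\epsilon}(Z')$.
\item[(W2)] $\Widim_\epsilon(Z\times Z')\le\Widim_\epsilon(Z)+\Widim_\epsilon(Z')$.
\end{itemize}
By (W2) and Fekete's lemma we may define
\[
w_\epsilon(X)=\lim_{n\to\infty}\frac{\Widim_\epsilon(X^n)}{n},\qquad
W(X)=\sup_{\epsilon>0}w_\epsilon(X)=\lim_{\epsilon\to0}w_\epsilon(X).
\]
By uniform continuity, $W(X)$ is the same for all compatible metrics.

\subsection{Sofic mean dimension}
Let $G$ act on $(X,\rho)$. For $\phi,\psi\in X^d$, viewed as maps $[d]\to X$, put
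\[
\rho_\infty(\phi,\psi)=\max_a\rho(\phi(a),\psi(a)),\qquad
\rho_1(\phi,\psi)=\frac1d\sum_a\rho(\phi(a),\psi(a)).
\]
Widths of subsets of $X^d$ are always taken in $\rho_\infty$. For finite $F\subset G$ and $\delta>0$ let
\[
\Map(F,\delta,\sigma)=\{\phi\in X^d:\rho_1(\phi\circ\sigma_s,s\phi)\le\delta\text{ for all }s\in F\},
\]
and define
\[
m_\Sigma(\epsilon)=\inf_{F,\delta}\limsup_{i\to\infty}\frac{\Widim_\epsilon(\Map(F,\delta,\sigma_i))}{d_i},\qquad
\mdim_\Sigma(X,G)=\sup_{\epsilon>0}m_\Sigma(\epsilon).
\]
The definition in \cite{Li,JQ} has the quadratic mean $\rho_2$ in place of $\rho_1$. Since $\rho_1\le\rho_2\le\sqrt{\rho_1}$, this does not affect the infimum over $\delta$. The value $\mdim_\Sigma(X,G)$ is independent of $\rho$ \cite[Section 2]{Li}.

\section{Main proposition}\label{mainprop}

\subsection{Statement of the main proposition}

\begin{theorem}[Main proposition]\label{main0}
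Let $\Sigma$ be a sofic approximation sequence for $G$.
\begin{itemize}
\item[(i)] If $G$ is finite and acts on $X$, then $\mdim_\Sigma(X,G)=W(X)/|G|$.
\item[(ii)] For every alphabet $K$, we have $\mdim_\Sigma(K^G,G)=W(K)$.
\item[(iii)] If $G$ is amenable and acts on $(X,\rho)$, then $m_{\Sigma'}(5\epsilon)\le m_\Sigma(\epsilon)$ for every $\epsilon>0$ and every sofic approximation sequence $\Sigma'$ for $G$.
\end{itemize}
\end{theorem}

Parts (i) and (ii) are \cite[Theorem 3.1]{JQ}.

\subsection{Proof of the main theorems}
Theorem \ref{main1} follows from (iii) by taking the supremum over $\epsilon$ and exchanging $\Sigma$ and $\Sigma'$. Theorem \ref{main2} follows from (ii).\qed

\subsection{Proof of the quantitative main theorems}
By (i) and (ii), Theorem \ref{main3} amounts to $W(X)=\kappa$. We argue as in \cite{Tsu19,JQ}. Since $\Widim_\epsilon(X^n)\le\dim(X^n)$ and the limit defining $w_\epsilon$ is an infimum, $W(X)\le\kappa$. Tsukamoto \cite[Lemma 3.1]{Tsu19} proved that for each finite-dimensional compact metric space $Y$ there is $\epsilon>0$ such that $\Widim_\epsilon(Y^n)\ge n(\dim Y-1)$ for all $n$. Taking $Y=X^k$ gives
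\[
kW(X)=W(X^k)\ge\dim(X^k)-1\ge k\kappa-1.
\]
Divide by $k$ and let $k\to\infty$.\qed

\subsection{The key lemma}

\begin{lemma}\label{key}
For every compact metric space $(X,\rho)$ and $\epsilon>0$ there is a constant $M$ with the following property. If $T:X^d\to X^d$ is continuous, $Z\subset X^d$ is closed, $\eta>0$, and $\rho_1(z,Tz)\le\eta$ for all $z\in Z$, then
\[
\Widim_{5\epsilon}(Z)\le\Widim_\epsilon(T(X^d))+M\eta d.
\]
\end{lemma}

\begin{proof}
Cover $X$ by open $\epsilon$-balls with centres $x_1,\dots,x_\ell$, and put $M=\ell/\epsilon$. Define $u:X^d\to\mathbb R^{d\ell}$ by $u(z)=(\rho(z(a),x_k))_{a,k}$. The triangle inequality gives
\begin{equation}\label{u}
\|u(z)-u(z')\|_\infty\le\rho_\infty(z,z')\le\|u(z)-u(z')\|_\infty+2\epsilon.
\end{equation}
It also shows that $r(z)=u(z)-u(Tz)$ satisfies $\|r(z)\|_1\le\ell\eta d$ for $z\in Z$. Let $q(z)$ be obtained from $r(z)$ by applying the continuous function
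\[
t\mapsto\sgn(t)\max\{|t|-\epsilon,0\}
\]
to every entry. Then $\|q(z)-r(z)\|_\infty\le\epsilon$, and $q(z)$ has at most $M\eta d$ nonzero entries. Thus $q(Z)$ lies in a finite union of coordinate subspaces of dimension at most $M\eta d$, so $\dim q(Z)\le M\eta d$.

Take an $\epsilon$-embedding $f$ of $T(X^d)$ into a space of least dimension. It suffices to show that $z\mapsto(f(Tz),q(z))$ is a $5\epsilon$-embedding of $Z$. If $z$ and $z'$ have the same image, then $\|u(Tz)-u(Tz')\|_\infty<\epsilon$ and $\|r(z)-r(z')\|_\infty\le2\epsilon$. Hence $\|u(z)-u(z')\|_\infty<3\epsilon$, and \eqref{u} gives $\rho_\infty(z,z')<5\epsilon$.
\end{proof}

Now let $G$ act on $(X,\rho)$ and fix $\Sigma$. Call a sequence of continuous maps $T=T_i:X^{d_i}\to X^{d_i}$ a \emph{correction} if for each $\eta>0$ there are $F$ and $\delta$ such that, eventually, $\rho_1(\phi,T\phi)\le\eta$ for all $\phi\in\Map(F,\delta,\sigma)$. Its \emph{width} and its \emph{defect} at $s\in G$ are
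\[
h(\epsilon)=\limsup_{i\to\infty}\frac{\Widim_\epsilon(T(X^d))}{d},\qquad
\Delta(s)=\limsup_{i\to\infty}\ \sup_{\psi\in T(X^d)}\rho_1(\psi\circ\sigma_s,s\psi).
\]

\begin{corollary}\label{criterion}
Every correction satisfies $m_\Sigma(5\epsilon)\le h(\epsilon)$. If $\Delta(s)<\delta$ for all $s$ in a finite set $F$, then
\begin{equation}\label{lower}
h(\epsilon)\le\limsup_{i\to\infty}\frac{\Widim_\epsilon(\Map(F,\delta,\sigma_i))}{d_i}.
\end{equation}
In particular, if $\Delta\equiv0$, then $\mdim_\Sigma(X,G)=\sup_{\epsilon>0}h(\epsilon)$.
\end{corollary}

\begin{proof}
Lemma \ref{key} gives $m_\Sigma(5\epsilon)\le h(\epsilon)+M\eta$ for every $\eta>0$. Inequality \eqref{lower} holds because eventually $T(X^d)\subset\Map(F,\delta,\sigma)$.
\end{proof}

\section{Sofic mean dimension of finite group actions}\label{finite}

\begin{proof}[Proof of Theorem \ref{main0}(i)]
Choose $\rho$ to be $G$-invariant, and fix $x_*\in X$. Let $Q$ be the set of $a\in[d]$ such that $\sigma_s\sigma_ta=\sigma_{st}a$ for all $s,t\in G$ and the points $\sigma_sa$ $(s\in G)$ are distinct. Then $|Q|=d-o(d)$. These two conditions pass from $a$ to each $\sigma_ga$, so $\sigma$ restricts to a free action of $G$ on $Q$. Let $C$ contain one point of each orbit, and define
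\[
(T\phi)(\sigma_sc)=s\phi(c)\quad(s\in G,\ c\in C),\qquad (T\phi)(a)=x_*\quad(a\notin Q).
\]
For $\phi\in\Map(G,\delta,\sigma)$ we have
\[
\rho_1(\phi,T\phi)\le\sum_{s\in G}\rho_1(\phi\circ\sigma_s,s\phi)+\frac{d-|Q|}{d}\le|G|\delta+o(1),
\]
so $T$ is a correction. Each $T\phi$ is equivariant on $Q$, so $\Delta\equiv0$. Finally, $T(X^d)$ is isometric to $X^{|C|}$ and $|C|/d\to1/|G|$, so $h(\epsilon)=w_\epsilon(X)/|G|$. Apply Corollary \ref{criterion}.
\end{proof}

\section{Sofic mean dimension of full shifts}\label{shift}

\begin{proof}[Proof of Theorem \ref{main0}(ii)]
Let $D$ be a metric on $K$. Equip $X=K^G$ with $\rho(x,y)=\sum_g\alpha_gD(x_g,y_g)$, where $\alpha_g>0$ and $\sum_g\alpha_g=1$. For $\phi\in X^d$ define $\phi^g\in K^d$ by $\phi^g(a)=\phi(a)_g$. Then
\begin{equation}\label{defect}
\rho_1(\phi\circ\sigma_s,s\phi)=\sum_{g\in G}\alpha_gD_1(\phi^g\circ\sigma_s,\phi^{gs}).
\end{equation}
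Define $T$ by $(T\phi)^g=\phi^e\circ\sigma_g$.

If $\phi\in\Map(F,\delta,\sigma)$, the term $g=e$ of \eqref{defect} gives $D_1((T\phi)^s,\phi^s)\le\delta/\alpha_e$ for $s\in F$. Hence
\[
\rho_1(\phi,T\phi)\le\delta/\alpha_e+\sum_{g\notin F}\alpha_g,
\]
so $T$ is a correction. Applying \eqref{defect} to $T\phi$ and using dominated convergence,
\[
\Delta(s)\le\limsup_{i\to\infty}\sum_{g\in G}\alpha_g\frac{|\{a:\sigma_g\sigma_sa\ne\sigma_{gs}a\}|}{d}=0.
\]
Finally, since each $\sigma_g$ is a permutation,
\[
\alpha_eD_\infty(\phi^e,\psi^e)\le\rho_\infty(T\phi,T\psi)\le D_\infty(\phi^e,\psi^e).
\]
Thus $\phi^e\mapsto T\phi$ is a homeomorphism from $K^d$ onto $T(X^d)$, and (W1) gives $w_{\epsilon/\alpha_e}(K)\le h(\epsilon)\le w_\epsilon(K)$. Apply Corollary \ref{criterion}.
\end{proof}

\section{Sofic mean dimension of amenable group actions}\label{amenable}

We repeat the argument of Section \ref{finite} with tiles in place of orbits. Fix a nonempty finite set $S\subset G$. Let $(\xi_g)_{g\in G}$ be independent and uniform on $[0,1]$. For $A\subset S$, let $p_A$ be the probability that the random set
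\[
A^\xi=\{s\in S:\ \xi_e\le\xi_g\text{ for all }g\in S^{-1}s\}
\]
equals $A$. Let $t\in G$ and $s\in S\cap t^{-1}S$. Both $s$ and $ts$ lie in $A^\xi$ exactly when $\xi_e$ is the least label on $S^{-1}s\cup S^{-1}ts$. This set contains $e$ and has $|S\cup t^{-1}S|$ elements. Summing the probabilities over $s$ gives
\begin{equation}\label{jaccard}
\sum_{A\subset S}p_A|A\cap t^{-1}A|=\frac{|S\cap t^{-1}S|}{|S\cup t^{-1}S|}\ge1-\frac{|S\triangle tS|}{|S|}.
\end{equation}

\begin{lemma}\label{tiling}
For every sofic approximation sequence, one can choose for each $i$ sets $A_c\subset S$ $(c\in[d])$, possibly empty, such that
\begin{itemize}
\item[(a)] every $a\in[d]$ equals $\sigma_sc$ for exactly one pair $(c,s)$ with $s\in A_c$;
\item[(b)] $N_A:=|\{c:A_c=A\}|=p_Ad+o(d)$ for every $A\subset S$.
\end{itemize}
\end{lemma}

\begin{proof}
Give the points of $[d]$ independent uniform labels in $[0,1]$. For $a\in[d]$, let $\pi(a)$ be the element $t\in S$ for which $\sigma_t^{-1}a$ has the least label, breaking ties by a fixed order on $S$. Put
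\[
A_c=\{s\in S:\pi(\sigma_sc)=s\}.
\]
Then (a) holds for every labelling, the unique pair being $s=\pi(a)$, $c=\sigma_s^{-1}a$.

The set $A_c$ depends only on the labels of the points $\sigma_t^{-1}\sigma_sc$ with $s,t\in S$. So, for each $c$, it is independent of $A_{c'}$ for all but at most $|S|^4$ values of $c'$, and $\operatorname{Var}N_A\le|S|^4d$. For all but $o(d)$ points $c$, we have $\sigma_t^{-1}\sigma_sc=\sigma_{t^{-1}s}c$ for all $s,t\in S$, and $g\mapsto\sigma_gc$ is injective on $S^{-1}S$. For such $c$ the set $A_c$ has the law of $A^\xi$, so $\mathbb EN_A=p_Ad+o(d)$. Therefore $\mathbb E\sum_A(N_A/d-p_A)^2\to0$. For each $i$, choose a labelling for which this sum is at most its expectation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main0}(iii)]
For nonempty $A\subset S$, let $X_A$ be $X$ with the metric $\max_{s\in A}\rho(sx,sy)$. Put
\[
P_n=\prod_{\emptyset\ne A\subset S}X_A^{\lceil np_A\rceil},\qquad
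h_S(\epsilon)=\lim_{n\to\infty}\frac{\Widim_\epsilon(P_n)}{n}.
\]
The limit exists by (W1), (W2) and Fekete's lemma, since $P_{n+n'}$ embeds isometrically in $P_n\times P_{n'}$. No sofic approximation enters the definition of $h_S$, so it suffices to prove, for every $\Sigma$, that
\begin{equation}\label{sandwich}
m_\Sigma(5\epsilon)\le\inf_Sh_S(\epsilon)\le m_\Sigma(\epsilon).
\end{equation}

Given $S$, take the sets $A_c$ of Lemma \ref{tiling} and define
\[
(T\phi)(\sigma_sc)=s\phi(c)\qquad(c\in[d],\ s\in A_c).
\]
For $\phi\in\Map(S,\delta,\sigma)$ we have $\rho_1(\phi,T\phi)\le\sum_{s\in S}\rho_1(\phi\circ\sigma_s,s\phi)\le|S|\delta$, so $T$ is a correction. Its image is isometric to $\prod_{A\ne\emptyset}X_A^{N_A}$. By (b), this product is obtained from $P_d$ by adding and deleting $o(d)$ factors. By (W1) and (W2), each such step changes $\Widim_\epsilon$ by at most $\Widim_\epsilon(X_S)$. Hence $T$ has width $h_S$, and Corollary \ref{criterion} gives the first inequality of \eqref{sandwich}.

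Next let $t\in G$. Every $\psi\in T(X^d)$ satisfies $\psi(\sigma_ta)=t\psi(a)$ at each point $a=\sigma_sc$ with $s\in A_c\cap t^{-1}A_c$ and $\sigma_t\sigma_sc=\sigma_{ts}c$. By (a), there are $\sum_AN_A|A\cap t^{-1}A|-o(d)$ such points. Thus (b) and \eqref{jaccard} give
\[
\Delta(t)\le|S\triangle tS|/|S|.
\]
Given $F$ and $\delta$, amenability provides an $S$ for which this is less than $\delta$ for all $t\in F$. Then \eqref{lower} holds with $h=h_S$. Taking the infimum over $F$ and $\delta$ gives the second inequality of \eqref{sandwich}.
\end{proof}

\end{document}
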